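\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\fim}{\mathsf{fi}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\reads}[1]{\xrightarrow{\ #1\ }}

\title{On the commensurator of a subgroup of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Silva and Weil proved that the maximum finite-index extension of a
non-trivial finitely generated subgroup of a free group is its
commensurator, and that its Stallings graph is obtained by merging the
core vertices which have the same language. We give a short proof of
this theorem, including the existence of the maximum extension. It uses
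only the definition of a Stallings graph and the fact that multiplying
a reduced word by a word of length $m$ cancels at most $m$ of its
letters.
\end{abstract}

\bigskip

The finitely generated subgroups of a free group $F$ correspond to
certain finite labeled graphs (Stallings, 1983 \cite{Stallings}). These
graphs can be read as automata, and so questions about subgroups can
often be turned into questions about languages.

We are concerned here with the subgroups of $F$ in which a given
non-trivial finitely generated subgroup $H$ has finite index. By a
theorem of Greenberg \cite{Greenberg,Stallings}, one of them, written
$H_\fim$, contains all the others. Silva and Weil
\cite[Theorem~2.10]{SW} showed that $H_\fim$ is the commensurator of
$H$, and that its graph is found by minimizing the core of the graph of
$H$ as an automaton. Their proof characterizes finite index by covers,
decomposes an extension into successive identifications of vertices,
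and determines which identifications preserve finite index. It also
relies on Greenberg's theorem and on the fact that $H$ has finite index
in its commensurator, for which see \cite[Prop.~8.9]{KM} or
\cite[Prop.~4.29]{DV}.

There is also a well-known geometric approach to these last two facts.
One constructs the limit set of $H$, or its minimal invariant subtree
(the union of the axes of its non-trivial elements), shows that it does
not change on passing to a finite-index subgroup, and concludes that
its stabilizer is the commensurator. See Kapovich and Short \cite{KS}
and, for free groups, \cite[Props.~4.1 and~4.2]{KN}. To reach the
theorem of Silva and Weil in this way, one must further identify the
quotient of the subtree with the core, and interpret the languages.

Our contribution is a direct proof of the whole theorem. From the
geometric approach we borrow the idea of considering a stabilizer, but
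we apply it to the language $L$ of the core, viewed as a subset of $F$.
The stabilizer of $L$ lies inside $L$, so it is a finite-index
extension of $H$. The languages of the other vertices are translates of
$L$, so the minimal automaton is the graph of the stabilizer. It
remains to see that the commensurator stabilizes $L$, and this takes
one cancellation argument. The set $L$ is in fact the vertex set of the
minimal subtree, but we never need to know this. No use is made of
covers, sequences of foldings, axes, limit sets or Greenberg's theorem.

Section~\ref{sec: background} fixes the notation. The proof occupies
Sections~\ref{sec: stabilizer} and~\ref{sec: graph}, and
Section~\ref{sec: computing} derives the algorithmic consequences.
Numbered references to \cite{SW} follow the arXiv version.

\section{Free groups, Stallings graphs and cores}\label{sec: background}

Let $F$ be the free group on a finite set $A$. The \emph{letters} are
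the elements of $A\cup A\inv$, and the elements of $F$ are the reduced
words. We write $|x|$ for the length of $x\in F$. Products of elements
or subsets of $F$ are always computed in $F$.

A \emph{finite-index extension} of a subgroup $H$ is a subgroup of $F$
containing $H$ with finite index. The \emph{commensurator} $\Comm_F(H)$
is the set of those $g\in F$ for which $H\cap gHg\inv$ has finite index
in both $H$ and $gHg\inv$. Conjugating by $g\inv$ shows that this set
is closed under inversion.

\subsection{Representing a subgroup by a graph}

A \emph{graph} consists of a set $V$ of vertices and a set
$E\subseteq V\times A\times V$ of edges. An edge $(p,a,q)$ provides two
transitions, $p\reads{a}q$ and $q\reads{a\inv}p$, and paths are
sequences of consecutive transitions. The graph is \emph{folded} if no
two transitions leaving the same vertex carry the same letter. The
\emph{degree} of a vertex is then the number of letters leaving it. In
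a folded graph a factor $aa\inv$ can only label a backtrack, so for
$x,y\in F$,
\begin{equation}\label{eq: paths}
p\reads{x}q\reads{y}r
\quad\text{implies}\quad
p\reads{xy}r\ \text{ and }\ q\reads{x\inv}p.
\end{equation}

A graph with a base vertex is \emph{admissible} if it is finite,
connected and folded, and all vertices other than the base have degree
at least $2$. It \emph{represents} the subgroup formed by the reduced
words which label loops at the base. Each finitely generated subgroup
$H$ is represented by exactly one admissible graph, up to isomorphism
\cite{Stallings,KM}. This is its \emph{Stallings graph}
$\calA(H)=(\Gamma(H),1)$.

\subsection{Cores and tails}

From now on $H$ is finitely generated and non-trivial. It is
\emph{cyclically reduced} if the base vertex also has degree at least
$2$. In general $\Gamma(H)$ consists of a connected subgraph $C$ in
which all degrees are at least $2$, the \emph{core}, and a possibly
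empty path $1\reads{t}\tau$ meeting $C$ only at $\tau$, the
\emph{tail}. If $H_0$ is the cyclically reduced subgroup represented by
$(C,\tau)$, then $H=tH_0t\inv$.

\section{The maximum finite-index extension of $H$}

As in \cite{SW}, the \emph{language} of a vertex $p$ of the core is the
set $L_p\subseteq F$ of reduced words which label a path in the core
starting at $p$. It contains the empty word.

\subsection{Which elements stabilize the language?}\label{sec: stabilizer}

We start from an observation which also appears in
\cite[Remark~2.4]{SW}.

\begin{lemma}\label{translate}
If $u\in F$ and $p\reads{u}q$ in the core, then $L_p=uL_q$.
\end{lemma}

\begin{proof}
By \eqref{eq: paths}, $uL_q\subseteq L_p$ and $u\inv L_p\subseteq L_q$.
\end{proof}

\begin{proposition}\label{stabilizer}
Let $H$ be cyclically reduced, let $L=L_1$ and let
$G=\{g\in F\mid gL=L\}$. Then $G\subseteq L$, the group $G$ is the
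maximum finite-index extension of $H$, and $G=\Comm_F(H)$.
\end{proposition}

\begin{proof}
\textbf{$G$ is a finite-index extension of $H$.}
We have $H\le G$ by Lemma~\ref{translate}, and $G\subseteq L$ because
$L$ contains the empty word. For each vertex $p$ choose $u_p\in F$ with
$1\reads{u_p}p$, and let $U$ be the finite set of these words. If
$1\reads{x}p$, then $xu_p\inv\in H$ by \eqref{eq: paths}. Thus
$G\subseteq L\subseteq HU$, and $[G:H]\le|U|$.

\smallskip
\textbf{Every finite-index extension $K$ of $H$ lies in $\Comm_F(H)$.}
If $g\in K$, then $H$ and $gHg\inv$ have finite index in $K$, and hence
so does their intersection.

\smallskip
\textbf{$\Comm_F(H)$ lies in $G$.}
Let $g\in\Comm_F(H)$. Then $gHg\inv\subseteq HS$ for some finite set
$S$, so that
\[
gL\subseteq gHU=(gHg\inv)\,gU\subseteq H\,(SgU).
\]
Let $m$ be the greatest length of a word in the finite set $SgU$.

Since all degrees are at least $2$, for each $x\in L$ there are two
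distinct letters $a$ with $xa\in L$. The translate $gL$ inherits this
property. At most one of the two letters cancels against $x$, so every
word of $gL$ can be lengthened by one letter within $gL$.

A given $x\in gL$ is therefore a prefix of some $y\in gL$ of length
$|x|+m$. Write $y=hw$ with $h\in H$ and $|w|\le m$. In the product
$h=yw\inv$ at most $m$ letters of $y$ cancel, so $x$ is a prefix of
$h$. As $h$ labels a loop at $1$, we get $x\in L$. Thus
$gL\subseteq L$. The same holds for $g\inv$, and so $gL=L$.

\smallskip
The three steps give $G\subseteq\Comm_F(H)\subseteq G$, and show that
$G$ contains every finite-index extension of $H$.
\end{proof}

The inclusion $gHg\inv\subseteq HS$ used above comes from the familiar
description of commensurators by finite Hausdorff distance, see
\cite{CM}. The argument following it is a version for words of the fact
that a subtree without leaves cannot stay within bounded distance of
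another subtree unless it is contained in it.

\subsection{The graph of the commensurator}\label{sec: graph}

We can now prove the theorem of Silva and Weil. The quotient below is
the usual Myhill--Nerode automaton, whose states are languages.

\begin{theorem}\label{main}
Every non-trivial finitely generated subgroup $H$ of $F$ has a maximum
finite-index extension $H_\fim$. Moreover:
\begin{enumerate}
\item $\calA(H_\fim)$ is the quotient of $\calA(H)$ in which core
vertices $p$ and $q$ are identified whenever $L_p=L_q$. This quotient
is already folded.
\item $H_\fim=\Comm_F(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $H$ is cyclically reduced. By
Proposition~\ref{stabilizer}, we only have to show that the quotient
$\Delta$ is the Stallings graph of $G$. Give the image of $p$ the name
$L_p$, so that the base vertex is $L$. By Lemma~\ref{translate}, every
transition of $\Delta$ has the form $X\reads{a}a\inv X$, so $\Delta$ is
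folded. The letters leaving $L_p$ in $\Delta$ are the letters belonging
to $L_p$, that is, those leaving $p$. Degrees are thus preserved, and
$(\Delta,L)$ is admissible.

A path from $L$ with label $g\in F$ ends at $g\inv L$, so it is a loop
exactly when $g\in G$. Every $g\in G$ does label a path from $L$,
because $G\subseteq L$. Hence $(\Delta,L)$ represents $G$.

In general, write $H=tH_0t\inv$ with $\calA(H_0)=(C,\tau)$, and let
$\Delta$ be the quotient of $C$, which represents
$(H_0)_\fim=\Comm_F(H_0)$. The quotient of $\calA(H)$ is $\Delta$ with
the tail attached at $L_\tau$. It is folded, since the same letters
leave $L_\tau$ in $\Delta$ as leave $\tau$ in $C$. It is therefore the
Stallings graph of $t(H_0)_\fim t\inv$. Conjugation by $t$ is an
automorphism of $F$, so this subgroup is both the maximum finite-index
extension and the commensurator of $H$.
\end{proof}

\begin{remark}
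The hypothesis that $H$ is non-trivial, which is tacit in \cite{SW},
cannot be removed from the second statement: the commensurator of the
trivial subgroup is $F$. The trivial subgroup is its own only
finite-index extension, so the first statement holds for it with
nothing to identify.
\end{remark}

\subsection{Computing and counting}\label{sec: computing}

The criterion on identifications from which Silva and Weil deduce their
theorem \cite[Prop.~2.5]{SW} now follows from it, as does their
algorithm \cite[Prop.~2.11]{SW}.

\begin{corollary}
Let $n$ be the number of vertices of $\Gamma(H)$, the alphabet $A$
being fixed.
\begin{enumerate}
\item Identifying some pairs of distinct vertices of $\Gamma(H)$, and
then folding, produces a finite-index extension of $H$ if and only if
each pair consists of core vertices with the same language.
\item $\calA(H_\fim)$ can be computed from $\calA(H)$ in time
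$O(n\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose paths $1\reads{u_p}p$. Identifying pairs $(p,q)$ and folding
adjoins the elements $u_pu_q\inv$ to $H$. The result is a finite-index
extension if and only if all these elements lie in $H_\fim$. Now
$u_pu_q\inv\in H_\fim$ means that $u_p$ and $u_q$ lead to the same
vertex of $\calA(H_\fim)$, and Theorem~\ref{main} gives the first
statement.

The same letters leave a vertex $p$ of the core and its image $L_p$ in
$\Delta$, so the same words, reduced or not, can be read from both.
Hence $L_p=L_q$ if and only if $p$ and $q$ accept the same words when
the core is viewed as an automaton with all states final. After adding
a rejecting sink, we can apply Hopcroft's algorithm \cite{Hopcroft},
which partitions the states of an $n$-state deterministic automaton
according to the words they accept in time $O(n\log n)$.
\end{proof}

\begin{remark}
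The proof of Proposition~\ref{stabilizer} gives $[H_\fim:H]\le n$,
where $n$ is now the number of vertices of the core. Palcoux and Spiga
\cite[Corollary~1.2]{PS} proved that a subgroup of index $d>1$ in a
finite group is contained in fewer than $7.372\,d^{\frac14\log_2d}$
subgroups. Apply this to the quotient of $H_\fim$ by the intersection
of the $H_\fim$-conjugates of $H$. It follows that $H$ has fewer than
$7.372\,n^{\frac14\log_2n}$ finite-index extensions. For large $n$ this
improves on the bound $n^{\frac12(1+\log_2n)}$ of
\cite[Prop.~2.14]{SW}, and the exponent matches that of
\cite[Example~2.15]{SW}.
\end{remark}

\end{document}
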